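\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\S{\mathfrak{S}}
\def\Bax{\mathrm{Bax}}
\def\Tig{\mathrm{Tig}}
\def\Tlp{\mathrm{Tlp}}
\def\Slp{\mathrm{Slp}}
\def\des{\operatorname{des}}
\def\run{\operatorname{run}}
\def\maj{\operatorname{maj}}
\def\imaj{\operatorname{imaj}}
\def\comaj{\operatorname{comaj}}
\def\DES{\operatorname{DES}}
\def\DB{\operatorname{DB}}
\def\DT{\operatorname{DT}}

\begin{document}
\title[Dilks' correspondence on all permutations]
{Extension of Dilks' bijection from\\ Baxter permutations to all permutations}
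\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dilks' correspondence records the inverse descent bottoms, the descents and the inverse descent tops of a permutation as three lattice paths. Lin and Liu proved that it maps Baxter permutations bijectively onto non-intersecting triples. We remove the Baxter hypothesis: we determine the image of the whole symmetric group, extend the bijection to this image, and count every fiber by a determinant. The size of the image has an explicit generating function that is not D-finite, and it is asymptotic to
$$
2^{n-1}C_n\prod_{m\geq1}\biggl(\frac{1-(3-2\sqrt2)^m}{1+(3-2\sqrt2)^m}\biggr)^{8},
$$
where $C_n$ is the Catalan number. We also answer a question of Dilks by interpreting the $\gamma$-coefficients of the Baxter polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Baxter permutations go back to Baxter's work~\cite{Bax} on commuting functions. Write $\S_n$ for the set of permutations of $[n]:=\{1,\ldots,n\}$. Call $i\in[n-1]$ a {\em defect} of $\pi\in\S_n$ if $\pi_i\pi_{i+1}$ is the adjacent pair in an occurrence of $2\underline{41}3$ or $3\underline{14}2$, that is, if some $a<i$ and $c>i+1$ satisfy
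$$
\pi_{i+1}<\pi_a<\pi_c<\pi_i\quad\text{or}\quad\pi_i<\pi_c<\pi_a<\pi_{i+1}.
$$
The permutations without defects are the {\em Baxter permutations}, and they form the set $\Bax_n$.

Chung, Graham, Hoggatt and Kleiman~\cite{chung} found a formula for $|\Bax_n|$, which Viennot~\cite{Vie} explained by a bijection with non-intersecting triples of lattice paths. Dilks~\cite{Dil} conjectured that a bijection can be read directly from three descent statistics, and Lin and Liu~\cite{LL} proved this. These statistics are defined for every permutation. The aim of this paper is to describe Dilks' correspondence on all of $\S_n$.

\begin{Def}[Dilks' correspondence]
For $\pi\in\S_n$, let $\DES(\pi)=\{i:\pi_i>\pi_{i+1}\}$, $\des(\pi)=|\DES(\pi)|$ and
$$
\DB(\pi)=\{\pi_{i+1}:i\in\DES(\pi)\},\qquad
\widetilde\DT(\pi)=\{\pi_i-1:i\in\DES(\pi)\}.
$$
Define the triple of subsets of $[n-1]$
$$
\Gamma(\pi):=\bigl(\DB(\pi^{-1}),\ \DES(\pi),\ \widetilde\DT(\pi^{-1})\bigr).
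$$
\end{Def}

A triple $(B,M,T)$ of subsets of $[n-1]$ is drawn as a bottom, a middle and a top path of $n-1$ steps, starting at $(2,0)$, $(1,1)$ and $(0,2)$. Step $i$ of a path is horizontal if $i$ lies in the corresponding set, and vertical otherwise. For a set $S$ put $S(i):=|S\cap[i]|$, so that $S(0)=0$. The set $\Tlp_{n,k}$ of {\em non-intersecting triples} is defined by $|B|=|M|=|T|=k$ and $T(i)\leq M(i)\leq B(i)$ for all $i$. Let $\Bax_{n,k}:=\{\pi\in\Bax_n:\des(\pi)=k\}$.

\begin{theorem}[Lin and Liu~\cite{LL}]\label{thm:LL}
The map $\Gamma:\Bax_{n,k}\to\Tlp_{n,k}$ is a bijection.
\end{theorem}

This theorem was later applied to $231$-avoiding permutations in~\cite{LLY}, and further families in bijection with non-intersecting triples were found in~\cite{Chen}. For arbitrary permutations, Burstein~\cite{Bur} studied the pair formed by descent tops and descent bottoms, and Nunge~\cite{Nun} the pair formed by descent tops and inverse descents. Chen and Fu~\cite{CF} obtained equidistributions involving all three statistics. To our knowledge, neither the set $\Gamma(\S_n)$ nor its size has been determined before. We need two definitions.

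\begin{Def}[Slidable triples]
A {\em run} of $M\subseteq[n-1]$ is a maximal nonempty interval $(i,j]:=\{i+1,\ldots,j\}\subseteq[n-1]$ that is contained in $M$ (a {\em horizontal} run) or disjoint from $M$ (a {\em vertical} run). A triple $(B,M,T)$ is {\em slidable} if $|B|=|T|$ and
\begin{equation}\label{eq:slide}
\begin{aligned}
T(i)+j-i&\leq B(j)&&\text{for every horizontal run $(i,j]$ of $M$},\\
T(j)&\leq B(i)&&\text{for every vertical run $(i,j]$ of $M$}.
\end{aligned}
\end{equation}
Let $\Slp_n$ be the set of slidable triples of subsets of $[n-1]$.
\end{Def}

Condition~\eqref{eq:slide} says that each straight segment of the middle path, taken on its own, can be translated by an integer multiple of $(1,-1)$ so as to lie strictly between the outer paths.

\begin{Def}[Tight permutations]\label{def:tight}
A permutation $\pi$ is {\em tight} if each of its defects $i$ satisfies the following.
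\begin{itemize}
\item If $\pi_i>\pi_{i+1}$, let $\pi_{i+1}\cdots\pi_j$ be the longest increasing factor starting at $\pi_{i+1}$. Then none of $i+1,\ldots,j-1$ is a defect, and $\pi_j$ is not the second letter of an occurrence of the classical pattern $312$.
\item If $\pi_i<\pi_{i+1}$, let $\pi_{i+1}\cdots\pi_j$ be the longest decreasing factor starting at $\pi_{i+1}$. Then none of $i+1,\ldots,j-1$ is a defect, and $\pi_j$ is not the second letter of an occurrence of the classical pattern $231$.
\end{itemize}
Here $j=i+1$ is allowed. Let $\Tig_n$ be the set of tight permutations in $\S_n$. It contains $\Bax_n$.
\end{Def}

\begin{theorem}[Extended bijectivity theorem]\label{thm:main}
For $n\geq1$ we have $\Gamma(\S_n)=\Slp_n$, and
$$
\Gamma:\Tig_n\longrightarrow\Slp_n
$$
is a bijection that maps $\Bax_{n,k}$ onto $\Tlp_{n,k}$ for every $k$.
\end{theorem}

Thus $\Tig_n$ has the largest possible size among the subsets of $\S_n$ on which $\Gamma$ is injective. The proof uses neither Theorem~\ref{thm:LL} nor the formula for $|\Bax_n|$, and it gives an explicit inverse.

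\begin{example}\label{ex:one}
All permutations of length at most $4$ are tight. In $\S_5$ the exceptions are
$$
24153,\ 31452,\ 31524,\ 35142,\ 35214,\ 42513.
$$
The triple $(\{1\},\{1,4\},\{4\})\in\Slp_5$ lies in no $\Tlp_{5,k}$. Its preimages are $31452$ and the tight permutation $41253$.
\end{example}

Recall that $\pi$ is {\em alternating} (resp.~{\em reverse alternating}) if $\DES(\pi)$ is the set of even (resp.~odd) elements of $[n-1]$. Let $C_n=\frac1{n+1}\binom{2n}{n}$.

\begin{corollary}\label{cor:alt}
There are $C_{n-1}$ (reverse) alternating tight permutations of length $n$.
\end{corollary}

The proof of Theorem~\ref{thm:main} also gives all fibers of $\Gamma$. Let $(2\underline{31})\sigma$ be the number of pairs $a<b$ with $\sigma_{b+1}<\sigma_a<\sigma_b$.

\begin{theorem}\label{thm:fiber}
Let $B,M,T\subseteq[n-1]$ with $|B|=|T|$ and $M=\{m_1<\cdots<m_d\}$. Put $m_0=0$ and $m_{d+1}=n$. Then
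$$
\sum_{\pi\in\S_n,\ \Gamma(\pi)=(B,M,T)}q^{(2\underline{31})\pi^{-1}}
=\det\bigl(W(m_{u-1},m_v)\bigr)_{1\leq u,v\leq d+1},
$$
where $W(a,a)=1$,
$$
W(a,b)=q^{\sum_{i=a}^{b-1}(T(b-1)-T(i))}{B(a)-T(b-1)+b-a\brack b-a}_q
$$
if $a<b$ and $B(a)\geq T(b-1)$, and $W(a,b)=0$ in all other cases.
\end{theorem}

For $n=5$ and the triple $(\{1,3\},\{1,3\},\{3,4\})$ the determinant is $q^2+q^3$, which accounts for $31524$ and the Baxter permutation $51324$.

Next we count the image. Let $\run(\pi)$ be the number of runs of $\DES(\pi)$, which is the number of alternating runs of $\pi$.

\begin{theorem}\label{thm:count}
For $0<z<1/8$ and $0<w\leq1$, define $p,q\in(0,1)$ by
$$
q+\frac1q=\frac1z-2\qquad\text{and}\qquad p+\frac1p=\frac{1-4z}{wz}-2.
$$
Then
\begin{multline}\label{eq:gf}
\sum_{n\geq1}z^{n-1}\sum_{\pi\in\Tig_n}w^{\run(\pi)}\\
=\frac{2(1-q^2)}{wq}\biggl(\frac{p}{1+p}+\frac{q}{1-q}
-(1+p)^2\sum_{m\geq1}\frac{q^m(1-pq^m)}{(1+pq^m)^3}\biggr)-1.
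\end{multline}
The sequence $|\Gamma(\S_n)|=|\Tig_n|$, which begins $1,2,6,24,114,602$, is not P-recursive, and
\begin{equation}\label{eq:asy}
\lim_{n\to\infty}\frac{|\Gamma(\S_n)|}{2^{n-1}C_n}
=\rho:=\prod_{m\geq1}\biggl(\frac{1-(3-2\sqrt2)^m}{1+(3-2\sqrt2)^m}\biggr)^{8}\approx0.0354.
\end{equation}
\end{theorem}

The denominator in~\eqref{eq:asy} counts the triples with $|B|=|T|$, $T(i)\leq B(i)$ for all $i$, and $M$ arbitrary. So a positive proportion of these triples comes from permutations. Since $|\Bax_n|$ has order $8^nn^{-4}$~\cite{chung}, Theorem~\ref{thm:main} enlarges the bijection of Theorem~\ref{thm:LL} by a factor of order $n^{5/2}$.

Our last result concerns the main application of Theorem~\ref{thm:LL}. Write $(a)_j=\prod_{i=0}^{j-1}(1-aq^i)$ for $0\leq j\leq\infty$, and $(a,b,\ldots)_j=(a)_j(b)_j\cdots$. Let $\imaj_B(\pi)$, $\maj(\pi)$ and $\imaj_T(\pi)$ be the sums of the three sets in $\Gamma(\pi)$. The $(t,q)$-enumeration in~\cite{LL} can be written as
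\begin{equation}\label{eq:tq}
\begin{aligned}
\Bax_n(t,q)&:=\sum_{\pi\in\Bax_n}t^{\des(\pi)}q^{\imaj_B(\pi)+\maj(\pi)+\imaj_T(\pi)}\\
&=\sum_{k+l=n-1}t^kq^{3\binom{k+1}2}\frac{(q^{l+1},q^{l+2},q^{l+3})_k}{(q,q^2,q^3)_k}.
\end{aligned}
\end{equation}
Dilks~\cite{Dil2} noted that $\Bax_n(t,1)$ is $\gamma$-positive because it is real-rooted. He asked for objects counted by its $\gamma$-coefficients, and expected a natural statistic on them to give a $q$-analog.

For $0\leq2j\leq n-1$, order the cells $(a,b)$ with $1\leq a\leq3$ and $a\leq b\leq j+2$ componentwise; this is the shifted shape $(j+2,j+1,j)$. Form the poset $P_{n,j}$ by adding a chain of $n-1-2j$ new elements whose least element covers $(2,2)$. Fix a natural labeling of $P_{n,j}$ by $[n+j+2]$. Each linear extension is then a permutation $\tau$, and we put $\comaj(\tau)=\sum_{i\in\DES(\tau)}(n+j+2-i)$.

\begin{theorem}\label{thm:gamma}
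Let $\gamma_{n,j}(q)=\sum_\tau q^{\comaj(\tau)}$, summed over the linear extensions of $P_{n,j}$. Then
$$
\Bax_n(t,q)=\sum_{j=0}^{\lfloor(n-1)/2\rfloor}q^{3\binom{j+1}2}\gamma_{n,j}(q)\,t^j\prod_{i=j+1}^{n-1-j}(1+tq^{n+i}).
$$
In particular, the coefficient of $t^j(1+t)^{n-1-2j}$ in $\Bax_n(t,1)$ is the number of linear extensions of $P_{n,j}$.
\end{theorem}

Other $q$-analogs of the $\gamma$-basis are in use (see~\cite{Tev} for Narayana polynomials), and we make no claim about them.

Section~\ref{sec:bij} proves Theorems~\ref{thm:main} and~\ref{thm:fiber}. Section~\ref{sec:count} proves Corollary~\ref{cor:alt} and Theorem~\ref{thm:count}, and Section~\ref{sec:gamma} proves Theorem~\ref{thm:gamma}.

\section{Proof of the extended bijectivity theorem}\label{sec:bij}

The idea is to allow the middle path to jump. A {\em lift} of a triple $(B,M,T)$ with $|B|=|T|$ is an integer sequence $x=(x_0,\ldots,x_{n-1})$ such that
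\begin{equation}\label{eq:lift}
T(i)\leq x_i\leq B(i)\ \text{ for all $i$}\qquad\text{and}\qquad\{i\in[n-1]:x_i>x_{i-1}\}=M.
\end{equation}
In particular $x_0=0$. We first identify the fibers of $\Gamma$ with sets of lifts.

\subsection{The Fran\c{c}on--Viennot bijection in terms of lifts}

Turning the weights of a Laguerre history into a middle path is Viennot's idea~\cite{Vie}, and it also underlies~\cite{LL}. We apply it to restricted histories, on which inverse descents were already read off in~\cite{Nun,CF}.

Let $\pi\in\S_n$, $\sigma=\pi^{-1}$ and $\Gamma(\pi)=(B,M,T)$. A {\em descent pair} is a factor $cb$ of $\sigma$ with $c>b$. For $i\in[n]$, let $\ell_i$ (resp.~$r_i$) be the number of descent pairs $cb$ with $b<i<c$ to the left (resp.~right) of the letter $i$. There are $B(i-1)$ descent pairs with $b<i$, and $T(i-1)$ of them have $c\leq i$. Hence
\begin{equation}\label{eq:lr}
\ell_i+r_i=B(i-1)-T(i-1).
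\end{equation}

\begin{lemma}[Fran\c{c}on and Viennot~\cite{FV}]\label{lem:FV}
The map $\pi\mapsto(B,T,\ell_1,\ldots,\ell_n)$ is a bijection from $\S_n$ onto the set of all tuples with $B,T\subseteq[n-1]$, $|B|=|T|$ and integers $0\leq\ell_i\leq B(i-1)-T(i-1)$.
\end{lemma}
\begin{proof}
Append $n+1$ to $\sigma$ and replace each maximal factor of letters greater than $i$ by $\diamond$. Call the result $\sigma^{(i)}$, so that $\sigma^{(0)}=\diamond$ and $\sigma^{(n)}=\sigma\diamond$. The non-final $\diamond$'s of $\sigma^{(i-1)}$ correspond to the descent pairs $cb$ with $b<i\leq c$. Therefore $\sigma^{(i)}$ arises from $\sigma^{(i-1)}$ by the following rule.
\begin{itemize}
\item[($*$)] Replace the $(\ell_i+1)$-st $\diamond$ by the letter $i$, preceded by a $\diamond$ iff $i\in B$ and followed by a $\diamond$ iff $i-1\notin T$.
\end{itemize}
So the map is injective, and by~\eqref{eq:lr} its values lie in the stated set.

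Conversely, take a tuple in that set and apply ($*$) for $i=1,\ldots,n$, starting from $\diamond$. Before step $i$ the number of $\diamond$'s is $1+B(i-1)-T(i-1)$, plus one if $i-1\in T$. So the required $\diamond$ exists, and it is not the last one if $i-1\in T$. Hence every word ends in $\diamond$. As $|B|=|T|$, the last word is $\sigma\diamond$ for some $\sigma\in\S_n$. Two $\diamond$'s are never adjacent, and each non-final $\diamond$ eventually becomes a nonempty word of larger letters. The intermediate words are thus the $\sigma^{(i)}$, and $\sigma^{-1}$ is mapped to the given tuple.
\end{proof}

Define $x(\pi)=(x_0,\ldots,x_{n-1})$ by
\begin{equation}\label{eq:x}
x_{i-1}:=B(i-1)-\ell_i=T(i-1)+r_i\qquad(i\in[n]).
\end{equation}

\begin{lemma}\label{lem:lift}
If $|B|=|T|$, then $\pi\mapsto x(\pi)$ is a bijection from $\Gamma^{-1}(B,M,T)$ onto the set of lifts of $(B,M,T)$. Moreover,
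\begin{enumerate}
\item $i$ is a defect of $\pi$ iff $x_i-x_{i-1}\notin\{0,1\}$;
\item $x_{j-1}=T(j-1)$ iff $\pi_j$ is not the second letter of an occurrence of $312$;
\item $x_{j-1}=B(j-1)$ iff $\pi_j$ is not the second letter of an occurrence of $231$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take any $\pi\in\S_n$ and fix $i\in[n-1]$. Call a letter of $\sigma$ {\em small} if it is at most $i$, and {\em large} otherwise. Mark each gap of $\sigma$ that has a large letter immediately on its left and a small letter immediately on its right. There are $\ell_i+B(i)-B(i-1)$ marks to the left of the letter $i$, and $\ell_{i+1}$ marks to the left of the letter $i+1$. By~\eqref{eq:x}, the first number minus the second is $x_i-x_{i-1}$. Let $d$ be the number of marks between these two letters. There are two cases.
\begin{itemize}
\item If $i\in\DES(\pi)$, then $\sigma$ has a factor $(i+1)\,u\,i$ for some word $u$, and $x_i-x_{i-1}=d\geq1$. We have $d\geq2$ iff some small letter $a$ precedes some large letter $c$ in $u$. This means $a<i$, $c>i+1$ and $\pi_{i+1}<\pi_a<\pi_c<\pi_i$.
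\item If $i\notin\DES(\pi)$, then $\sigma$ has a factor $i\,u\,(i+1)$, and $x_i-x_{i-1}=-d\leq0$. We have $d\geq1$ iff some large letter $c$ precedes some small letter $a$ in $u$. This means $a<i$, $c>i+1$ and $\pi_i<\pi_c<\pi_a<\pi_{i+1}$.
\end{itemize}
This proves (1) and shows that $\DES(\pi)=\{i:x_i>x_{i-1}\}$. The bijection now follows from Lemma~\ref{lem:FV}.

Next, $r_j>0$ iff, to the right of $j$ in $\sigma$, some letter $c>j$ precedes some letter $a<j$. This means $\pi_j<\pi_c<\pi_a$, which gives (2). Likewise $\ell_j>0$ iff $\pi_c<\pi_a<\pi_j$ for some $a<j<c$, which gives (3).
\end{proof}

\subsection{Every slidable triple has exactly one tight preimage}

For $i\in M$, let $e(i)$ be the largest $e$ with $i\leq e\leq n-1$ and $(i,e]\cap M=\emptyset$. For $i\in[n-1]\setminus M$, let $e(i)$ be the largest $e$ with $i\leq e\leq n-1$ and $(i,e]\subseteq M$. So $(i,e(i)]$ is the next run if $i$ ends a run other than the last one, and $e(i)=i$ otherwise.

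\begin{lemma}\label{lem:tight}
A permutation $\pi$ with $\Gamma(\pi)=(B,M,T)$ is tight iff $x=x(\pi)$ satisfies, for all $i\in[n-1]$,
\begin{equation}\label{eq:rec}
x_i=\begin{cases}
\max\{x_{i-1}+1,\ T(e(i))\}&\text{if $i\in M$},\\
\min\{x_{i-1},\ B(e(i))-e(i)+i\}&\text{if $i\notin M$}.
\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Put $e=e(i)$. The factor in Definition~\ref{def:tight} is $\pi_{i+1}\cdots\pi_{e+1}$. We use Lemma~\ref{lem:lift} throughout.

Let $i\in M$. Then $x_i\geq x_{i-1}+1$, with equality iff $i$ is not a defect. Also $x_i\geq\cdots\geq x_e\geq T(e)$. Thus $x_i=T(e)$ iff none of $i+1,\ldots,e$ is a defect and $\pi_{e+1}$ is not the second letter of a $312$. Hence~\eqref{eq:rec} holds at $i$ iff $i$ is not a defect or satisfies the condition in Definition~\ref{def:tight}.

Let $i\notin M$. Then $x_i\leq x_{i-1}$, with equality iff $i$ is not a defect. Also $x_i<\cdots<x_e\leq B(e)$. Thus $x_i\leq B(e)-e+i$, with equality iff none of $i+1,\ldots,e$ is a defect and $\pi_{e+1}$ is not the second letter of a $231$. The same conclusion follows.
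\end{proof}

\begin{lemma}\label{lem:exist}
A triple with a lift is slidable. Conversely, for a slidable triple the sequence defined by $x_0=0$ and~\eqref{eq:rec} is a lift.
\end{lemma}
\begin{proof}
A lift satisfies $T(i)+j-i\leq x_i+j-i\leq x_j\leq B(j)$ on a horizontal run $(i,j]$, and $T(j)\leq x_j\leq x_i\leq B(i)$ on a vertical run. This proves the first claim.

For the converse, \eqref{eq:rec} clearly gives $x_i>x_{i-1}$ iff $i\in M$, so only the bounds in~\eqref{eq:lift} need proof. We go through the runs $(i,j]$ from left to right, maintaining
\begin{equation}\label{eq:inv}
\begin{aligned}
T(i)&\leq x_i\leq B(j)-j+i&&\text{if the run is horizontal},\\
T(j)&\leq x_i\leq B(i)&&\text{if the run is vertical}.
\end{aligned}
\end{equation}
For the first run this is~\eqref{eq:slide}, since $x_0=T(0)=B(0)=0$. Suppose that~\eqref{eq:inv} holds for $(i,j]$, and put $e=e(j)$.
\begin{itemize}
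\item If the run is horizontal, then for $i\leq s\leq j$
$$
T(s)\leq T(i)+s-i\leq x_i+s-i\leq B(j)-j+s\leq B(s).
$$
So~\eqref{eq:rec} gives $x_s=x_i+s-i$ for $i\leq s<j$, and $x_j=\max\{x_i+j-i,T(e)\}$. We have $T(e)\leq B(j)$, by~\eqref{eq:slide} for the next run or by $|B|=|T|$ if $j=n-1$. Hence $T(j)\leq T(e)\leq x_j\leq B(j)$.
\item If the run is vertical, then $T(s)\leq x_i\leq B(s)$ for $i\leq s\leq j$. So $x_s=x_i$ for $i\leq s<j$, and $x_j=\min\{x_i,B(e)-e+j\}$. We have $T(j)\leq B(e)-e+j$, again by~\eqref{eq:slide} or by $|B|=|T|$. Hence $T(j)\leq x_j\leq B(e)-e+j\leq B(j)$.
\end{itemize}
In both cases the bounds hold for $x_i,\ldots,x_j$, and~\eqref{eq:inv} holds for the next run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every triple in $\Gamma(\S_n)$ has $|B|=|T|$. So Lemmas~\ref{lem:lift} and~\ref{lem:exist} give $\Gamma(\S_n)=\Slp_n$. A slidable triple has exactly one lift satisfying~\eqref{eq:rec}, and hence exactly one tight preimage by Lemma~\ref{lem:tight}. By Lemma~\ref{lem:lift}(1), $\pi$ is a Baxter permutation iff $x(\pi)=(M(0),\ldots,M(n-1))$. This sequence is a lift iff $(B,M,T)\in\Tlp_{n,|M|}$, which proves the last claim.
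\end{proof}

{\bf Computing the inverse.} Given a slidable triple, compute $x$ from~\eqref{eq:rec}, put $\ell_i=B(i-1)-x_{i-1}$, build $\sigma$ by ($*$) and return $\sigma^{-1}$. For a non-intersecting triple one simply has $\ell_i=B(i-1)-M(i-1)$. For the triple of Example~\ref{ex:one} we find $x=(0,1,1,0,1)$, $\ell=(0,0,0,1,0)$ and
$$
{\diamond}\to{\diamond}1{\diamond}\to2{\diamond}1{\diamond}\to23{\diamond}1{\diamond}\to23{\diamond}14{\diamond}\to23514{\diamond},
$$
so that $\pi=(23514)^{-1}=41253$.

\subsection{The fibers are counted by determinants}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
By~\eqref{eq:x}, $(2\underline{31})\pi^{-1}=\sum_ir_i=\sum_i(x_i-T(i))$. So we must count lifts, giving $x_i$ the weight $q^{x_i-T(i)}$.

A weakly decreasing sequence $x_a\geq\cdots\geq x_{b-1}$ obeys the bounds in~\eqref{eq:lift} iff $x_a\leq B(a)$ and $x_{b-1}\geq T(b-1)$. Subtracting $T(b-1)$ from each term turns these sequences into the partitions in a box, so their total weight is $W(a,b)$.

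For $S=\{s_1<\cdots<s_r\}\subseteq M$ put $s_0=0$ and $s_{r+1}=n$. The sequences that obey the bounds and satisfy $\{i:x_i>x_{i-1}\}\subseteq S$ have total weight $\prod_{u=1}^{r+1}W(s_{u-1},s_u)$. By inclusion--exclusion, the lifts have total weight
$$
\sum_{S\subseteq M}(-1)^{|M\setminus S|}\prod_{u=1}^{|S|+1}W(s_{u-1},s_u).
$$
The matrix in the theorem has ones on its subdiagonal and zeros below it. So this sum is its determinant, as in MacMahon's formula for descent classes~\cite[Example~2.2.4]{St1}.
\end{proof}

\section{Proof of the enumeration formulas}\label{sec:count}

By Theorem~\ref{thm:main}, it suffices to count slidable triples. In this section $z,w,p,q$ are as in Theorem~\ref{thm:count}, so that $z=q/(1+q)^2$.

\subsection{A transfer matrix for slidable triples}

Consider a run $(i,j]$, and put $h=B(i)-T(i)$ and $h'=B(j)-T(j)$. If the run is vertical, let $\alpha=|(i,j]\cap T|$ and $\beta=|(i,j]\cap B|$. If it is horizontal, let $\alpha=|(i,j]\setminus B|$ and $\beta=|(i,j]\setminus T|$. In both cases $h'=h-\alpha+\beta$, and condition~\eqref{eq:slide} reads $\alpha\leq h$.

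\begin{proof}[Proof of Corollary~\ref{cor:alt}]
Here all $n-1$ runs have length one, so $\alpha,\beta\in\{0,1\}$. Replace each run by two steps, of heights $1-2\alpha$ and $2\beta-1$. They lead from $2h$ through $2(h-\alpha)+1$ to $2h'$. The triple is slidable iff the resulting path of length $2n-2$ is a Dyck path.
\end{proof}

For $h,h'\geq0$ define
$$
K(h,h')=\sum_{L\geq1}z^L\sum_{\substack{0\leq\alpha\leq h,\ \beta\geq0\\ h-\alpha+\beta=h'}}\binom L\alpha\binom L\beta.
$$
The row sums of $K$ are at most $4z/(1-4z)<1$, so $K$ is a bounded operator on bounded sequences. The first run has two possible types, and the types then alternate. Therefore
\begin{equation}\label{eq:transfer}
\sum_{n\geq1}z^{n-1}\sum_{\pi\in\Tig_n}w^{\run(\pi)}=2\sum_{r\geq0}w^rK^r(0,0)-1.
\end{equation}

\subsection{The numbers $K^r(0,0)$ are Askey--Wilson moments}

The Askey--Wilson integral~\cite[(6.1.1)]{GR} states that, for $|a|,|b|,|c|,|d|<1$ and $v=e^{\mathrm i\theta}$,
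\begin{equation}\label{eq:AW}
\frac1{2\pi}\int_0^\pi\frac{(v^2,v^{-2})_\infty\,d\theta}{\prod_{s=a,b,c,d}(sv,s/v)_\infty}
=\frac{(abcd)_\infty}{(q,ab,ac,ad,bc,bd,cd)_\infty}.
\end{equation}
It remains true for $b=1$ by dominated convergence, since $|1-v|\leq2|1-bv|$ for $0\leq b<1$. Put
$$
\Pi(v)=\frac{(q)_\infty^6\,(qv^2,q/v^2)_\infty}{(qv,q/v)_\infty^4}\qquad\text{and}\qquad
\omega(v)=(1+v)(1+1/v)\,\Pi(v).
$$
Then $\omega(v)$ is $(q)_\infty^6$ times the integrand of~\eqref{eq:AW} at $(a,b,c,d)=(q,1,q,q)$.

\begin{lemma}\label{lem:moment}
Let $X=2I-\frac{(1-q)^2}{q}K$. For every polynomial $f$,
$$
f(X)(0,0)=\frac{1+q}{1-q}\cdot\frac1{2\pi}\int_0^\pi f(2\cos\theta)\,\omega(e^{\mathrm i\theta})\,d\theta.
$$
\end{lemma}
\begin{proof}
For $j\geq0$ let $c_j=q(1-q^j)/(1-q^{j+2})$ and $\mathbf e_j=(c_j^h)_{h\geq0}$. Thus $0\leq c_j<1$ and $\mathbf e_0=(1,0,0,\ldots)$. One checks that
\begin{gather*}
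1+c_{j+1}=\frac{(1+q)(1-q^{j+2})}{1-q^{j+3}}=\frac1{1-z(1+c_j)},\\
c_{j+1}-c_j=\frac{q^{j+1}(1-q)(1-q^2)}{(1-q^{j+2})(1-q^{j+3})}.
\end{gather*}
Adding $I$ to $K$ amounts to allowing $L=0$. Since $\sum_{L\geq0}\binom L\alpha y^L=y^\alpha/(1-y)^{\alpha+1}$, the $h$-th entry of $(I+K)\mathbf e_j$ is
$$
\sum_{\alpha=0}^hc_j^{h-\alpha}\sum_{L\geq0}\binom L\alpha\bigl(z(1+c_j)\bigr)^L
=(1+c_{j+1})\sum_{\alpha=0}^hc_j^{h-\alpha}c_{j+1}^\alpha
=(1+c_{j+1})\frac{c_{j+1}^{h+1}-c_j^{h+1}}{c_{j+1}-c_j}.
$$
Substituting the values above gives
$$
q^j(1-q)^2(I+K)\mathbf e_j=\frac{(1-q^{j+1})(1-q^{j+2})^2}{1-q^{j+3}}\,\mathbf e_{j+1}-(1-q^j)(1-q^{j+2})\,\mathbf e_j.
$$
As $(1-q)^2(I+K)=(1+q^2)I-qX$, this is the same as
$$
\bigl((1+q^{2j+2})I-q^{j+1}X\bigr)\mathbf e_j=\frac{(1-q^{j+1})(1-q^{j+2})^2}{1-q^{j+3}}\,\mathbf e_{j+1}.
$$
Let $f_j(y)=\prod_{s=1}^j(1-q^sy+q^{2s})$. The $0$-th entry of each $\mathbf e_j$ is $1$, so iteration yields
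$$
f_j(X)(0,0)=\frac{(q,q^2,q^2)_j}{(q^3)_j}.
$$
On the other hand, $f_j(v+1/v)=(qv,q/v)_j$. So~\eqref{eq:AW} at $(a,b,c,d)=(q^{j+1},1,q,q)$ gives
$$
\frac1{2\pi}\int_0^\pi f_j(2\cos\theta)\,\omega(e^{\mathrm i\theta})\,d\theta
=\frac{(q)_\infty^3\,(q^{j+3})_\infty}{(q^2,q^{j+1},q^{j+2},q^{j+2})_\infty}
=\frac{1-q}{1+q}\cdot\frac{(q,q^2,q^2)_j}{(q^3)_j}.
$$
The $f_j$ form a basis of the polynomials, and the lemma follows.
\end{proof}

\subsection{The generating function and its singularities}

Define
$$
R(v)=\frac v{1-v}-\frac q{1-q}+(1-v)^2\sum_{m\geq1}\frac{q^m(1+vq^m)}{(1-vq^m)^3}.
$$
Since $R(0)=0$, the function $(1/v-v)R(v)$ is holomorphic for $|v|<1/q$. The case $a=v^2$, $b=c=d=e=v$ of Bailey's ${}_6\psi_6$ summation~\cite[(II.33)]{GR} is
$$
\sum_{m\in\mathbb Z}\frac{q^m(1+vq^m)}{(1-vq^m)^3}=\frac{1+v}{(1-v)^3}\,\Pi(v).
$$
Multiply by $(1-v)^2$ and separate the terms with $m>0$, $m=0$ and $m<0$. This gives
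\begin{equation}\label{eq:R}
R(v)-R(1/v)=\frac{1+v}{1-v}\,\Pi(v)=\frac{\omega(v)}{1/v-v}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We prove the three assertions in turn.

(1) {\em The generating function.} We have $wK=g(X)$, where $g(y)=wq(2-y)/(1-q)^2$. On $[-2,2]$ we have $0\leq g\leq4wz/(1-4z)<1$, and
$$
1-g(y)=\frac{wq}{(1-q)^2}\Bigl(y+p+\frac1p\Bigr).
$$
Apply Lemma~\ref{lem:moment} to $g^r$ and sum over $r$. Then use~\eqref{eq:R} and the symmetry $v\leftrightarrow1/v$ to get
\begin{align*}
\sum_{r\geq0}w^rK^r(0,0)
&=\frac{1-q^2}{wq}\cdot\frac1{2\pi}\int_0^\pi\frac{\omega(e^{\mathrm i\theta})\,d\theta}{2\cos\theta+p+1/p}\\
&=\frac{1-q^2}{wq}\cdot\frac1{2\pi\mathrm i}\oint_{|v|=1}\frac{(1/v-v)R(v)}{(v+p)(v+1/p)}\,dv
=-\frac{1-q^2}{wq}R(-p).
\end{align*}
The last step takes the residue at $v=-p$, the only pole in the disk. With~\eqref{eq:transfer} this proves~\eqref{eq:gf}.

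(2) {\em The asymptotics.} Let $w=1$ and $A(z)=\sum_{n\geq1}|\Tig_n|z^{n-1}$. Then
\begin{gather*}
A(z)=-2(1/q-q)R(-p)-1,\\
q=\frac{1-2z-\sqrt{1-4z}}{2z},\qquad p=\frac{1-6z-\sqrt{(1-4z)(1-8z)}}{2z}.
\end{gather*}
On $\Omega=\mathbb C\setminus[1/8,\infty)$ neither $1/z-2$ nor $1/z-6$ lies in $[-2,2]$. So $p$ and $q$ extend analytically to $\Omega$ with modulus less than $1$, and $A$ extends analytically to $\Omega$.

Near $z=1/8$ both $p$ and $q$ are analytic in $\varepsilon=\sqrt{1-8z}$, with
$$
q=3-2\sqrt2+O(\varepsilon^2),\qquad 1/q-q=4\sqrt2+O(\varepsilon^2),\qquad p=1-2\sqrt2\,\varepsilon+O(\varepsilon^2).
$$
Differentiating~\eqref{eq:R} at $v=-1$ gives $2R'(-1)=\Pi(-1)/2$. At $q=3-2\sqrt2$ we have $\Pi(-1)=(q)_\infty^8/(-q)_\infty^8=\rho$. Hence
$$
A(z)=A(1/8)-8\rho\sqrt{1-8z}+O(|1-8z|).
$$
The transfer theorem~\cite[Section~VI.3]{FS} now gives $|\Tig_n|\sim\rho\,8^n/(2\sqrt{\pi}\,n^{3/2})$. Since $C_n\sim4^n/(\sqrt\pi\,n^{3/2})$, this is~\eqref{eq:asy}.

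(3) {\em The sequence is not P-recursive.} Continuing $A$ across the interval $(1/8,1/4)$ leaves $q$ unchanged and replaces $p$ by $1/p$. The resulting branch $-2(1/q-q)R(-1/p)-1$ is meromorphic on $\Omega\setminus\{0\}$.

For each even $m\geq2$, the intermediate value theorem gives $s\in(0,1)$ with $s^m+s^{-m}=s+s^{-1}+4$. At $z=-s/(1-s)^2$ we have $q=-s$, and $p+1/p=q+1/q-4$ forces $p=-q^m$. At this point the $m$-th term of the series in $R(-1/p)$ has a pole, and no other term does. Different values of $m$ give different points. So this branch has infinitely many poles, whereas the singularities of a D-finite function lie in a finite set.
\end{proof}

\section{Proof of the $\gamma$-expansion}\label{sec:gamma}

The next lemma is a hook formula of the kind found by Peterson and Proctor for $d$-complete posets~\cite{Pro}. We prove it directly by cutting the shifted shape into diagonals, a method used by Okada~\cite{Oka}.

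\begin{lemma}\label{lem:hook}
For $0\leq2j\leq n-1$,
$$
\gamma_{n,j}(q)=\frac{(q)_{n-1}\,(q^{n+3})_j}{(q)_{n-1-2j}\,(q,q^2,q^3)_j}.
$$
\end{lemma}
\begin{proof}
The poset $P_{n,0}$ is a chain, so assume $j\geq1$ and put $r=n-1-2j$. Let $G=\sum_fq^{\sum_uf(u)}$, summed over the order-preserving maps $f:P_{n,j}\to\{0,1,\ldots\}$. The theory of $P$-partitions~\cite[Section~3.15]{St1} gives $\gamma_{n,j}(q)=(q)_{n+j+2}\,G$.

For $0\leq d\leq j+1$, let $\mu^d$ be the partition formed by the values $f(a,a+d)$. Write $\mu\prec\nu$ if $\nu/\mu$ is a horizontal strip. Then $f$ is order-preserving on the shifted shape iff
$$
\mu^0\prec\mu^1\prec\cdots\prec\mu^{j-1}\succ\mu^j\succ\mu^{j+1}\succ\emptyset.
$$
Put $\mu=\mu^0$ and $\nu=\mu^{j-1}$. We have
$$
\sum_{d=0}^{j+1}|\mu^d|=j|\nu|+|\mu^j|+|\mu^{j+1}|-\sum_{d=1}^{j-1}d\,|\mu^d/\mu^{d-1}|.
$$
Since $f(2,2)=\mu_2$, the added chain contributes $q^{r\mu_2}/(q)_r$. With $y=(y_1,y_2,y_3)=(q^j,q^{j+1},q^{j+2})$, the tableau definition of Schur functions gives
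$$
G=\frac1{(q)_r}\sum_{\mu,\nu}q^{r\mu_2}\,s_{\nu/\mu}(q^{-1},\ldots,q^{-(j-1)})\,s_\nu(y).
$$
We use the skew Cauchy identity and Littlewood's identity~\cite[I.5, Examples~26 and~7]{Mac}:
\begin{gather*}
\sum_\nu s_{\nu/\mu}(\xi)\,s_\nu(y)=s_\mu(y)\prod_{a,d}\frac1{1-y_a\xi_d},\\
\sum_\mu u^{\mu_2}s_\mu(y_1,y_2,y_3)=\prod_a\frac1{1-y_a}\prod_{a<b}\frac1{1-uy_ay_b}.
\end{gather*}
The second takes this form because a partition $\mu$ with at most three parts has $|\mu|-2\mu_2$ odd columns. All products $y_aq^{-d}$ with $d<j$ are positive powers of $q$, so the specialization is valid. We obtain $1/G=(q)_r\,(q,q^2,q^3)_j\,(q^n)_3$. Since $(q)_{n+j+2}=(q)_{n-1}(q^n)_3(q^{n+3})_j$, the lemma follows.
\end{proof}

What remains is a standard use of the $q$-Pfaff--Saalsch\"utz sum~\cite[(II.12)]{GR}
$$
\sum_{j=0}^k\frac{(q^{-k},a,b)_j}{(q,c,abq^{1-k}/c)_j}\,q^j=\frac{(c/a,c/b)_k}{(c,c/(ab))_k}.
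$$

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Let $k+l=n-1$ and take $(a,b,c)=(q^{-l},q^{n+3},q^2)$. The right side becomes $q^{-kl}(q^{l+2},q^{l+3})_k/(q^2,q^3)_k$. On the left, $abq^{1-k}/c=q^3$ and
$$
(q^{-k},q^{-l})_j\,q^j=q^{j^2-(k+l)j}\frac{(q)_k(q)_l}{(q)_{k-j}(q)_{l-j}}\qquad(j\leq\min\{k,l\}),
$$
while the other terms vanish. Multiplying by $q^{kl}{n-1\brack k}_q$ and using Lemma~\ref{lem:hook}, we get
\begin{equation}\label{eq:coef}
\frac{(q^{l+1},q^{l+2},q^{l+3})_k}{(q,q^2,q^3)_k}=\sum_{j=0}^{\min\{k,l\}}q^{(k-j)(l-j)}\gamma_{n,j}(q){n-1-2j\brack k-j}_q.
\end{equation}
By the $q$-binomial theorem, the coefficient of $t^k$ in $q^{3\binom{j+1}2}t^j\prod_{i=j+1}^{n-1-j}(1+tq^{n+i})$ is $q^E{n-1-2j\brack k-j}_q$, where
$$
E=3\binom{j+1}2+(k-j)(n+j)+\binom{k-j+1}2=3\binom{k+1}2+(k-j)(l-j).
$$
Comparing~\eqref{eq:coef} with~\eqref{eq:tq} proves the theorem.
\end{proof}

\end{document}
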